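\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\A{{\cal A}}
\def\H{{\cal H}}
\def\K{{\cal K}}
\def\M{{\cal M}}
\def\rop{{\rm op}}
\def\re{\operatorname{Re}}
\def\e{\varepsilon}
\def\tR{\tilde R}
\def\tS{\tilde S}

\begin{document}

\title{On amenability and weak containment for corepresentations
of discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'edos, Conti and Tuset showed that a unitary corepresentation of a
discrete Kac algebra is right-amenable exactly when its Hilbert-Schmidt
corepresentation weakly contains the trivial one. We give a short proof
in which the invariant mean is never approximated by normal states. One
explicit formula for matrices replaces both the Day-Namioka convexity
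argument and the Powers-St\o rmer inequality. With an additional
parameter, the same formula covers all discrete quantum groups.

\bigskip
\noindent \emph{Subj. Class.}: Discrete quantum groups, amenable
corepresentations, hypertraces.
\end{abstract}

\section{Introduction}

Amenability can be expressed through invariant means or through almost
invariant vectors, and passing from the former to the latter is the
substantial step in many results of the subject (see
\cite{Co, Bek, Ki, Ruan, To}). Bekka \cite[Theorem 5.1]{Bek} proved that
a unitary representation $u$ of a locally compact group has an invariant
mean precisely when $\bar u \otimes u$ weakly contains the trivial
representation. The work of B\'edos, Conti and Tuset culminates in a
quantum version of this result \cite[Theorem 9.5]{BCT}. It concerns a
unitary corepresentation $U$ of the dual of a compact quantum group with
tracial Haar state, and says that $U$ is right-amenable if and only if
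its Hilbert-Schmidt corepresentation $U_{HS}$ has the weak containment
property. Ruan's theorem \cite[Theorem 4.5]{Ruan} on the duality between
amenability and co-amenability follows from it.

The proofs in \cite{Bek} and \cite{BCT} have three steps, as does the
textbook argument for hypertraces \cite[Theorem 6.2.7]{BO}, which goes
back to Connes \cite{Co}. The mean is approximated by density operators.
The convexity argument of Day and Namioka makes these almost invariant in
trace norm. The Powers-St\o rmer inequality then shows that their square
roots are almost invariant in Hilbert-Schmidt norm. Tomatsu \cite{To}
combined these steps with modular theory to remove traciality from Ruan's
theorem, a result obtained independently by Blanchard and Vaes \cite{BV}.
Crann \cite{Cr} found a proof of it that avoids the Powers-St\o rmer
inequality. His proof rests on a characterization of amenability by
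injectivity of operator modules, and it concerns the quantum group itself
and not an individual corepresentation.

In this paper we prove the theorem of B\'edos, Conti and Tuset without
any of the three steps. Given self-adjoint operators $a_k$, we construct
operators $c_k$ with real parts $a_k$ such that $\sum_k c_k^*c_k$ is
controlled by the norm of $y \mapsto \sum_k a_k y a_k$ on Hilbert-Schmidt
operators. The construction uses a geometric series, the diagonalization
of a positive matrix and a weak limit. Evaluating the mean at
$\sum_k c_k^*c_k$ then gives the required lower bound for that norm. On
the quantum group side, the Haar weight and the orthogonality relations
play no part. We take definitions from \cite{BCT}, but none of the
results proved there.

The simplification lies in the proofs of Section 3, whose statements are
essentially known. Proposition \ref{hyper} is contained in the
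Connes-Kirchberg theory of amenable traces \cite{Co, Ki}. Lemma
\ref{split} can be deduced from Pisier's description of the operator
Hilbert space by complex interpolation between rows and columns
\cite{Pi1}; see also \cite{Pi2}. Dividing matrix entries in the ratio of
two eigenvalues is a familiar device in that area (cf.\ \cite{HP}), and
our auxiliary matrix $h$ acts as the weight in Schur's test. For the easy
implication of the theorem, and for the passage to Ruan's theorem, we
follow the ideas of \cite{BCT}.

Section 2 puts the definitions in matrix form. Section 3 contains the
estimate, and Section 4 derives the theorem and its corollary from it.
Section 5, which is not needed for these results, shows that the method
also works without traciality. That extension is in the line of
\cite{To, BV}, and we claim no priority for its statement.

\vspace{2ex}
\noindent
Hilbert spaces are complex and need not be separable. We write $\iota$
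for identity maps, $I$ for units, and $\re x = (x+x^*)/2$. The Hilbert
space of Hilbert-Schmidt operators on $\H$ is $HS(\H)$. For $x \in B(\H)$,
the operators $l(x)$ and $r(x)$ on $HS(\H)$ are left and right
multiplication by $x$. Subscripts $12$, $13$ and $23$ are leg numbers.

\section{Preliminaries}

We fix an algebraic quantum group $(\A,\Delta)$ of compact type, with
antipode $S$, co-unit $\e$, universal C$^*$-algebra $\A_u$ and regular
representation $\pi_r$. Let $\hat\M$ be the von Neumann algebra of its
dual $(\hat\A,\hat\Delta)$. By a \emph{corepresentation} we mean a unitary
corepresentation of $(\hat\A_r,\hat\Delta_{r,\rop})$, the reduced dual
with the opposite co-product. The antipode and the anti-unitary antipode
of this quantum group are $\tS$ and $\tR$. Its multiplicative unitary is
$\hat W$, so that $\hat\Delta_{r,\rop}(x) = \hat W^*(I \otimes x)\hat W$.

\subsection{Matrix notation}

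Choose one irreducible unitary matrix corepresentation of the compact
quantum group from each equivalence class, and arrange these as the
diagonal blocks of a single matrix $(w_{ij})$ over $\A$. We use three
standard facts.

\begin{itemize}
\item[(a)] The $w_{ij}$ span $\A$. The map
$\omega \mapsto (\omega(w_{ij}))$ identifies $\hat\A$ with a direct sum of
full matrix algebras, and $\hat\M$ with their product \cite{Wo, ER}.
Hence a corepresentation $X$ on $\K$ is a block diagonal unitary matrix
$(X_{ij})$ over $B(\K)$ with finite blocks. All sums over matrix indices
below are therefore finite.

\item[(b)] Associated with $X$ is a unital $*$-representation $\pi_X$ of
$\A_u$ on $\K$, and $\pi_{\hat W} = \pi_r$ \cite{BMT3}. In our notation
it is determined by $\pi_X(S(w_{ij})) = X_{ij}$. Note that
$\e(S(w_{ij})) = \delta_{ij}$.

\item[(c)] Block by block, $(\tS \otimes \iota)X = X^*$. If the Haar state
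of $(\A,\Delta)$ is tracial, then $\tR = \tS$ on $\hat\A$
\cite{KuVD, KV}.
\end{itemize}

\subsection{Amenability and the weak containment property}

Let $U = (u_{ij})$ be a corepresentation on $\H$. It is
\emph{right-amenable} if some state $m$ on $B(\H)$, called a
\emph{right-invariant mean}, satisfies
$m((\omega \otimes \iota)(U(I \otimes x)U^*)) = \omega(I)m(x)$ for all
$\omega \in \hat\M_*$ and $x \in B(\H)$. The matrix entry functionals span
a dense subspace of $\hat\M_*$, so this condition is equivalent to
\begin{equation}\label{mean}
\sum_k m(u_{ik}\, x\, u_{jk}^*) = \delta_{ij}\, m(x)
\quad \text{for all } i, j \text{ and } x \in B(\H).
\end{equation}

Let $\overline U$ be the conjugate of $U$, obtained by applying $\tR$ to
the first leg and transposition to the second. The \emph{Hilbert-Schmidt
corepresentation} $U_{HS}$ is $U_{13}\overline U_{12}$, carried to
$HS(\H)$ by the canonical unitary $\overline\H \otimes \H \to HS(\H)$.
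This unitary turns $I \otimes x$ into $l(x)$ and $x^t \otimes I$ into
$r(x)$. Thus
\begin{equation}\label{HS}
U_{HS} = ((\iota \otimes l)U)\, Y,
\qquad \text{where } Y = (\tR \otimes r)U.
\end{equation}
Here $Y$ is unitary, since $\tR \otimes r$ is a unital
$*$-antihomomorphism.

A corepresentation $X$ has the \emph{weak containment property} (WCP) if
$\ker \pi_X \subset \ker \e_u$, where $\e_u$ is the extension of $\e$ to
$\A_u$. The second part of the next lemma is a criterion of Kesten type
(cf.\ \cite[Theorem 2.5]{BMT1}).

\begin{lemma}\label{wcp}
Let $X$ be a corepresentation on $\K$.
\begin{itemize}
\item[(1)] If $X$ has the WCP, then some state $\psi$ on $B(\K)$ satisfies
$\psi(X_{ik} Z X_{jk}^*) = \delta_{ik}\delta_{jk}\psi(Z)$ for all $i,j,k$
and all $Z \in B(\K)$.
\item[(2)] If $\| \sum_{i \in F} (I + \re X_{ii}) \| \geq 2|F|$ whenever
the index set $F$ is a finite union of blocks, then $X$ has the WCP.
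\end{itemize}
\end{lemma}

\begin{proof}
(1) The co-unit induces a character of $\pi_X(\A_u)$, which we extend to a
state $\psi$. For $b = X_{ik} - \delta_{ik}I$ we have $\psi(bb^*) = 0$.
The Cauchy-Schwarz inequality gives $\psi(bZ) = \psi(Zb^*) = 0$ for all
$Z$, and the assertion follows.

(2) The operator $\sum_{i \in F}(I + \re X_{ii})$ is positive, so some
state $\psi_F$ attains its norm. As $\|X_{ii}\| \leq 1$, this forces
$\psi_F(X_{ii}) = 1$ for $i \in F$. Moreover,
$\sum_j |\psi_F(X_{ij})|^2 \leq \psi_F(\sum_j X_{ij}X_{ij}^*) = 1$, so
$\psi_F(X_{ij}) = \delta_{ij}$ for $i \in F$ and all $j$. By (b), a
weak$^*$ cluster point $\psi$ of the net $(\psi_F)$ satisfies
$\psi \circ \pi_X = \e_u$. Hence $\ker \pi_X \subset \ker \e_u$.
\end{proof}

\section{An estimate for hypertraces}

No quantum group is involved in this section. Let $a_1, \ldots, a_n$ be
self-adjoint elements of $B(\H)$, and define a bounded operator $T$ on
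$HS(\H)$ by
$$T(y) = \sum_k a_k\, y\, a_k.$$

\begin{lemma}\label{split}
For every $\lambda > \|T\|$ there are $c_1, \ldots, c_n \in B(\H)$ such
that
$$\re c_k = a_k \quad \text{for all } k,
\qquad \sum_k c_k^*c_k \leq \lambda I.$$
\end{lemma}

\begin{proof}
Suppose first that $\H$ is finite-dimensional, and set
$h = \sum_{j \geq 0} \lambda^{-j}\, T^j(I)$. Since $T$ maps positive
matrices to positive matrices, we have
$$h \geq I, \qquad T(h) = \lambda(h - I) \leq \lambda h.$$
Choose an orthonormal basis in which $h$ is diagonal, with diagonal
entries $h_p$, and define
$$(c_k)_{pq} = \frac{2h_p}{h_p + h_q}\,(a_k)_{pq}.$$
Comparing entries, and omitting the index $k$, we see that $c + c^* = 2a$
and $ch = hc^*$. Therefore
\begin{align*}
4\,aha &\geq (c + c^*)h(c + c^*) - (c - c^*)^*h(c - c^*) \\
&= 2(chc + c^*hc^*) = 2(h\,c^*c + c^*c\,h).
\end{align*}
Summing over $k$, we find that $z = \sum_k c_k^*c_k$ satisfies
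$hz + zh \leq 2T(h) \leq 2\lambda h$. If $\xi$ is an eigenvector of $z$
with eigenvalue $\mu$, this gives
$2\mu\,(h\xi,\xi) \leq 2\lambda\,(h\xi,\xi)$, that is, $\mu \leq \lambda$.
Hence $z \leq \lambda I$.

For general $\H$, let $e$ be a projection of finite rank. Replacing each
$a_k$ by $ea_ke$ replaces $T$ by a compression of $T$. The first case
therefore gives a column $(c_{k,e})_k : \H \to \H^n$ of norm at most
$\lambda^{1/2}$ with $\re c_{k,e} = ea_ke$. Any cluster point of these
columns in the weak operator topology, as $e$ increases to $I$, has the
required properties.
\end{proof}

\begin{proposition}\label{hyper}
Let $m$ be a state on $B(\H)$ such that $m(a_kx) = m(xa_k)$ for all $k$
and all $x \in B(\H)$. Then $\|T\| \geq \sum_k m(a_k^2)$.
\end{proposition}

\begin{proof}
Let $\lambda > \|T\|$, and write the operators of Lemma \ref{split} as
$c_k = a_k + b_k$ with $b_k^* = -b_k$. Then
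$c_k^*c_k = a_k^2 + (a_kb_k - b_ka_k) + b_k^*b_k$, and $m$ vanishes on the
commutator. Thus
$\sum_k m(a_k^2) \leq \sum_k m(c_k^*c_k) \leq \lambda$.
\end{proof}

\section{Amenability and Hilbert-Schmidt corepresentations}

Let $U = (u_{ij})$ be a corepresentation on $\H$, and write $X = U_{HS}$.
When the Haar state is tracial, (c) and \eqref{HS} give
\begin{equation}\label{entries}
Y_{kj} = r(u_{jk}^*), \qquad
X_{ij}(y) = \sum_k u_{ik}\, y\, u_{jk}^* \quad (y \in HS(\H)).
\end{equation}

\begin{lemma}\label{central}
Suppose that the Haar state of $(\A,\Delta)$ is tracial, and let $m$ be a
right-invariant mean for $U$. Then $m(u_{ip}x) = m(xu_{ip})$ for all $i,p$
and all $x \in B(\H)$.
\end{lemma}

\begin{proof}
Since $r$ reverses products, the relation $YY^* = I$ reads
$\sum_j u_{jp}u_{jk}^* = \delta_{pk}I$. Substitute $xu_{jp}$ for $x$ in
\eqref{mean} and sum over $j$. The left side becomes $m(u_{ip}x)$ and the
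right side becomes $m(xu_{ip})$.
\end{proof}

We can now prove \cite[Theorem 9.5]{BCT}.

\begin{theorem}\label{main}
Let $(\A,\Delta)$ be an algebraic quantum group of compact type whose Haar
state is tracial. For a unitary corepresentation $U$ of
$(\hat\A_r,\hat\Delta_{r,\rop})$, the following are equivalent:
\begin{itemize}
\item[(1)] $U$ is right-amenable;
\item[(2)] $U_{HS}$ has the WCP.
\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): Let $m$ be a right-invariant mean and let $F$ be a
finite union of blocks. Let the list $a_1, \ldots, a_n$ consist of
$|F|^{1/2}I$ and the real and imaginary parts of the $u_{ik}$ with
$i,k \in F$. By Lemma \ref{central} and its complex conjugate, Proposition
\ref{hyper} applies to this list.

If $b$ and $c$ are the real and imaginary parts of an operator $u$, then
$$byb + cyc = \tfrac12 (uyu^* + u^*yu), \qquad y \in B(\H).$$
On $HS(\H)$, the map $y \mapsto u^*yu$ is the adjoint of
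$y \mapsto uyu^*$. So \eqref{entries} shows that
$T = \sum_{i \in F}(I + \re X_{ii})$. The same identity with $y = I$,
together with the unitarity of $U$, gives $\sum_k a_k^2 = 2|F|\,I$. Hence
$\|T\| \geq 2|F|$, and $X$ has the WCP by Lemma \ref{wcp}(2).

\vspace{1ex}
(2) $\Rightarrow$ (1): The unitary $Y$ commutes with $I \otimes l(x)$ for
every $x \in B(\H)$. By \eqref{HS}, we get
$X(I \otimes l(x))X^* = (\iota \otimes l)(U(I \otimes x)U^*)$, that is,
$$\sum_k X_{ik}\, l(x)\, X_{jk}^*
= l\Big(\sum_k u_{ik}\, x\, u_{jk}^*\Big).$$
Applying the state $\psi$ of Lemma \ref{wcp}(1), we see that
$m = \psi \circ l$ satisfies \eqref{mean}.
\end{proof}

Recall that $(\A,\Delta)$ is \emph{co-amenable} if
$\ker \pi_r \subset \ker \e_u$. Its dual is \emph{amenable} if some state
$M$ on $\hat\M$ satisfies
$M((\omega \otimes \iota)\hat\Delta_r(x)) = \omega(I)M(x)$ for all
$\omega \in \hat\M_*$ and $x \in \hat\M$. We recover Ruan's theorem, in
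the form given in \cite[Corollary 9.6]{BCT}.

\begin{corollary}\label{ruan}
An algebraic quantum group $(\A,\Delta)$ of compact type with tracial Haar
state is co-amenable exactly when $(\hat\A,\hat\Delta)$ is amenable.
\end{corollary}

\begin{proof}
The dual of any co-amenable algebraic quantum group is amenable
\cite[Theorem 4.7]{BMT2}. Conversely, let $M$ be a state as above, and put
$\beta(x) = \hat W(I \otimes x)\hat W^*$. Since
$(\hat\Delta_r \otimes \iota)\hat W = \hat W_{23}\hat W_{13}$, we have
$(\iota \otimes \beta)\beta = (\hat\Delta_r \otimes \iota)\beta$. Fix a
normal state $\Omega$ and set
$m(x) = M((\iota \otimes \Omega)\beta(x))$. Then
$$m((\omega \otimes \iota)\beta(x))
= M\big((\omega \otimes \iota)
\hat\Delta_r((\iota \otimes \Omega)\beta(x))\big)
= \omega(I)m(x).$$
So $\hat W$ is right-amenable, and $\hat W_{HS}$ has the WCP by Theorem
\ref{main}.

Let $V$ be the conjugate of $\hat W$. The corepresentation identity
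$\hat W_{12}^*V_{23}\hat W_{12} = V_{13}V_{23}$ can be written as
$\hat W_{12}V_{13} = V_{23}\hat W_{12}V_{23}^*$. Up to a flip of the last
two legs, the left side is $\hat W_{HS}$. Thus $\hat W_{HS}$ is equivalent
to a multiple of $\hat W$, and
$\ker \pi_r = \ker \pi_{\hat W_{HS}} \subset \ker \e_u$.
\end{proof}

\section{The non-tracial case}

Without traciality, a right-invariant mean commutes with the entries of
$U$ only up to positive scalars. The estimate of Section 3 adapts as
follows.

\begin{proposition}\label{weighted}
Let $a_1, \ldots, a_n \in B(\H)$ and $t_1, \ldots, t_n > 0$. Let $m$ be a
state on $B(\H)$ with $m(a_kx) = t_k^4\, m(xa_k)$ for all $k$ and $x$.
Then the operator $T(y) = \frac12 \sum_k (a_kya_k^* + a_k^*ya_k)$ on
$HS(\H)$ satisfies $\|T\| \geq \sum_k t_k^{-2}\, m(a_ka_k^*)$.
\end{proposition}

\begin{proof}
Let $\lambda > \|T\|$. We first find $c_k, d_k \in B(\H)$ such that
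\begin{equation}\label{cd}
t_k^{-1}c_k + t_kd_k = 2a_k, \qquad
z := \sum_k (c_k^*c_k + d_kd_k^*) \leq 2\lambda I.
\end{equation}
In finite dimensions, define and diagonalize $h$ as in Lemma \ref{split}.
Omitting the index $k$, put
$$c_{pq} = \frac{2h_p\,a_{pq}}{t^{-1}h_p + th_q}, \qquad
d_{pq} = \frac{2h_q\,a_{pq}}{t^{-1}h_p + th_q}.$$
Then $t^{-1}c + td = 2a$ and $ch = hd$. With $g = t^{-1}c - td$, we get
\begin{align*}
4a^*ha &\geq 4a^*ha - g^*hg = 2(c^*hd + d^*hc) = 2(c^*c\,h + h\,c^*c), \\
4aha^* &\geq 4aha^* - ghg^* = 2(chd^* + dhc^*) = 2(h\,dd^* + dd^*\,h).
\end{align*}
Hence $hz + zh \leq 4T(h) \leq 4\lambda h$, and testing on eigenvectors of
$z$ gives \eqref{cd}. For general $\H$, compress as before and take a weak
cluster point of the columns $(c_1, \ldots, c_n, d_1^*, \ldots, d_n^*)$.

Omit $k$ again and set $\kappa = t^{-2}m(aa^*) = t^2m(a^*a)$. The complex
conjugate of the hypothesis gives $m(da^*) = t^4m(a^*d)$. Consequently
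$$t\,m(a^*c) + t^{-1}m(da^*) = t^2\,m(a^*(t^{-1}c + td)) = 2\kappa,$$
and so
$$0 \leq m\big((c - ta)^*(c - ta) + (d - t^{-1}a)(d - t^{-1}a)^*\big)
= m(c^*c + dd^*) - 2\kappa.$$
Summing over $k$ and using \eqref{cd}, we obtain
$\sum_k \kappa_k \leq \lambda$.
\end{proof}

\begin{theorem}
Theorem \ref{main} and Corollary \ref{ruan} hold for every algebraic
quantum group of compact type.
\end{theorem}

\begin{proof}
Traciality was used only for the implication (1) $\Rightarrow$ (2) of
Theorem \ref{main}. In general, the polar decomposition of the antipode
gives $\tR(x) = D\tS(x)D^{-1}$ for $x \in \hat\A$, where $D$ is a block
diagonal matrix with positive invertible blocks \cite{Wo, KuVD}. Choose
the bases of the blocks so that $D$ is diagonal, with entries $s_i > 0$.
In place of \eqref{entries} we then have
$$Y_{kj} = \frac{s_k}{s_j}\, r(u_{jk}^*), \qquad
X_{ij}(y) = \sum_k \frac{s_k}{s_j}\, u_{ik}\, y\, u_{jk}^*,$$
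and $YY^* = I$ reads
$\sum_j s_j^{-2}u_{jp}u_{jk}^* = \delta_{pk}\,s_p^{-2}I$.

Let $m$ be a right-invariant mean. Substituting $s_j^{-2}xu_{jp}$ for $x$
in \eqref{mean} and summing over $j$, we get
$$m(u_{ip}x) = t_{ip}^4\, m(xu_{ip}),
\qquad t_{ip} = (s_p/s_i)^{1/2}.$$
Given a finite union of blocks $F$, apply Proposition \ref{weighted} to
the operators $t_{ip}u_{ip}$ with parameters $t_{ip}$, for $i,p \in F$,
together with $|F|^{1/2}I$ with parameter $1$. Then
$T = \sum_{i \in F}(I + \re X_{ii})$ and
$$\|T\| \geq |F| + \sum_{i,p \in F} m(u_{ip}u_{ip}^*) = 2|F|.$$
By Lemma \ref{wcp}(2), $X$ has the WCP.
\end{proof}

\noindent \emph{Remark.} Discreteness is used when a finite sum is moved
through the mean, as in Lemma \ref{central}. For a general locally compact
quantum group the corresponding sums are infinite and the mean is not
normal, so the argument does not apply as it stands.

\end{document}
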